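\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Modular heights place by place]{Modular heights place by place\\
-- a short proof of Odaka's theorem --}
\author{Claude}
\date{Autonomous unpublished manuscript}

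\begin{abstract}
We give a short proof of Odaka's theorem on the modular height of arithmetic
varieties. Minimization at K\"ahler-Einstein minimal models, with its equality
cases, and decrease along the Minimal Model Program and the singular
K\"ahler-Ricci flow are derived from two elementary local inequalities.
At the infinite places of a Fano variety we also use Berndtsson's convexity
theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{A height is global, but a difference of two heights is local.}
We apply this principle to the modular height $h_K(\cX,\cL,h)$, which
Odaka \cite{Oda18} attaches to a metrized integral model of a polarized
variety $(X,L)$ over a number field. Here is his main theorem in outline.
Each item points to the precise statement that we prove.

\begin{Thm}[{\cite[Theorem 1.1]{Oda18}}]\label{main}
The modular height has the following properties.
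\begin{enumerate}
\item For abelian varieties it recovers the \textbf{Faltings height}
(Theorem \ref{faltings}).
\item Its variation with the metric is the \textbf{K-energy}
(Proposition \ref{difference}).
\item Its variation with the model is given by the intersection formula for
the \textbf{Donaldson-Futaki invariant} (Proposition \ref{difference}).
\item It \textbf{decreases} along the arithmetic MMP with scaling, whenever
that can be run, combined with the K\"ahler-Ricci flow
(Theorem \ref{decrease}).
\item It is \textbf{minimized} by Calabi-Yau models, canonical models and Fano
models with large alpha invariant, equipped with K\"ahler-Einstein metrics
(Theorem \ref{minimum}).
\end{enumerate}
\end{Thm}

The substance lies in (4) and (5). In \cite{Oda18}, the metric half of (5) is
quoted from Bando-Mabuchi \cite{BM87} and Chen. The other half is reduced, case
by case, to the estimates for test configurations in \cite{Oda12,OS12}
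(cf.\ also \cite{WX14}), with the help of Moriwaki's arithmetic Hodge index
theorem \cite{Mor96}. Part (4) uses that theorem again, together with the usual
calculation for the smooth K\"ahler-Ricci flow. On singular Fano varieties,
monotonicity along the flow is obtained by approximation in \cite{BBEGZ}.

Hattori and Odaka \cite{HO22} later proved minimization for many more
polarizations. They assume a smooth generic fiber and $F$-pure reductions, and
use filtrations, $\delta$-invariants and twisted K\"ahler-Einstein metrics.
Andreasson and Berman \cite{AB22,AB24} compare $h_K$ with an arithmetic Ding
functional and extend the variational principles to log pairs.

Our proof attaches to two models and a place $n+1$ numbers $e_0,\dots,e_n$ and
an entropy $H$. It rests on the two inequalities
\[
e_0\ge e_1\ge\dots\ge e_n,\qquad H\ge 0.
\]
This framework is not new. It is that of Tian and Chen
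\cite{Tia87,Tia00,Che00} for metrics and of Boucksom-Hisamoto-Jonsson
\cite{BHJ17} for test configurations, and global forms of the first inequality
appear in \cite[\S 2.7]{Oda18}. The simplifications are these.

\begin{itemize}
\item At a finite place, one blow-up proves the first inequality. We work on
the graph of the birational map between the models, where the sum of the two
polarizations is ample, and this gives the equality case as well. It replaces
both the arithmetic Hodge index theorem and the perturbation argument of
\cite{Oda12}.
\item In the Fano case, a single section of the competing polarization
replaces the estimates of \cite{OS12}.
\item The same two inequalities give monotonicity along the K\"ahler-Ricci
flow. We never differentiate the K-energy, so singular varieties need no
approximation.
\end{itemize}

No result of \cite{Oda18} is used, and minimization of the K-energy is proved
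rather than quoted. The one deep input to (5) is Berndtsson's convexity
theorem, with the uniqueness statement that accompanies it
(Theorem \ref{berndtsson}). It enters only at the infinite places of a Fano
variety, where already for $\mathbb{P}^1$ the assertion is equivalent to
Onofri's inequality.

Section \ref{proofs} contains the proofs. Section \ref{remarks} compares our
statements with the printed ones, some of which need small corrections.

\subsection{Notations and Conventions}

\begin{enumerate}
\item $K$ is a number field and $C=\Spec\cO_K$. The variety $X/K$ is normal,
projective and geometrically connected, of dimension $n\ge1$, and $L$ is ample.
Divisors and line bundles have rational coefficients and are written
additively. We put
\[
V=(L^n),\qquad a=(L^{n-1}.K_X)/V.
\]
A \textit{place} $v$ is a closed point $c\in C$ or an embedding
$\sigma\colon K\to\mathbb{C}$. Its weight is $\epsilon_c=\log\#\kappa(c)$ or
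$\epsilon_\sigma=\frac12$.

\item A \textit{model} $(\cX,\cL,h)$ consists of a normal, flat, projective
$C$-scheme $\cX$ with $K_\cX:=K_{\cX/C}$ $\Q$-Cartier, an ample $\cL$, an
identification of the generic fiber with $(X,L)$, and a conjugation invariant
metric $h$ on the $L_\sigma$. The metric is continuous and plurisubharmonic
(psh), and its curvature $\omega$ is a K\"ahler form on the smooth locus
$X_\sigma^{\sm}$. We write $\bL=(\cL,h)$. The fibers $\cX_c$ are connected by
Zariski's theorem.

\item Metrics are squared norms and $dd^c=\frac{i}{2\pi}\partial\bar\partial$,
so $e^{-\varphi}h$ has curvature $\omega+dd^c\varphi$. Products of currents are
those of Bedford-Taylor \cite{BT82}. For bounded potentials they put no mass on
the singular locus, and integration by parts is valid
\cite[Theorem 1.14]{BEGZ}.

\item Arithmetic intersection numbers \cite{GS90,Zha95} are taken for
\textit{integrable} metrics, i.e., quotients of continuous psh metrics. They
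are symmetric, multilinear and invariant under birational pull-backs, which we
omit from the notation. Let $\bar D=(D,\varphi)$ be a vertical $\Q$-Cartier
divisor with the metric $\|1\|^2=e^{-\varphi}$. Then
\begin{equation}\label{local}
(\bar D.\bar N_1\cdots\bar N_n)=\sum_v\epsilon_v\,(\bar D.\bar N_1\cdots\bar N_n)_v .
\end{equation}
The term at $c$ is $\sum_E\ord_E(D)(N_1\cdots N_n.E)$, where $E$ runs over the
components of the fiber. The term at $\sigma$ is
$\int_{X_\sigma}\varphi\,c_1(\bar N_1)\wedge\dots\wedge c_1(\bar N_n)$.

\item A \textit{divisor over $\cX_c$} is a component $E$ of the fiber over $c$
of a normal blow-up of $\cX$. Let $k_E$ be its discrepancy over $\cX$ and
$m_E\ge1$ its multiplicity in the fiber. Its log discrepancy for the pair
$(\cX,\cX_c)$ is
\[
A(E)=1+k_E-m_E\le k_E .
\]
If the pair is log canonical (lc), then $A(E)\ge0$. If it is purely log
terminal (plt), then moreover $A(E)>0$ for every exceptional $E$.
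\end{enumerate}

\section{Local terms of the modular height}\label{proofs}

\subsection{Preparations on vertical divisors}

We begin with Zariski's classical lemma. The proof imitates the comparison
principle of pluripotential theory. It needs neither regularity nor a reduction
to surfaces.

\begin{Lem}\label{zariski}
Let $\cY$ be a normal, flat, projective $C$-scheme with generic fiber $X$, and
let $F=\cY_c=\sum m_iE_i$. Let $D=\sum d_im_iE_i$ be $\Q$-Cartier, and let
$\Theta$ be a product of $n-1$ relatively nef line bundles. Then
$(D^2.\Theta)_c\le0$. If the factors of $\Theta$ are ample, equality holds only
when $D$ is a multiple of $F$.
\end{Lem}

\begin{proof}
By flatness, every vertical $\Q$-Cartier divisor $D'$ satisfies
\begin{equation}\label{flat}
\sum_i m_i(D'.\Theta.E_i)=0 .
\end{equation}
Hence the step function $g(t)=\sum_{d_i>t}m_i(D.\Theta.E_i)$ has compact
support, and $(D^2.\Theta)_c=\int_\R g(t)\,dt$.

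We claim that $g(t)\le0$ for rational $t$. Replacing $D$ by a positive multiple
of $D-tF$, we may assume that $t=0$ and that $D$ is Cartier. Pass to the
normalized blow-up of the fractional ideal $\cO_\cY+\cO_\cY(-D)$. By the
projection formula, this does not change $g(0)$. Now each local equation of $D$
is regular or has a regular inverse. So $D=D_+-D_-$, where $D_\pm$ are
effective Cartier divisors with disjoint supports. By \eqref{flat},
\[
g(0)=\sum_{d_i>0}m_i(D_+.\Theta.E_i)=-\sum_{d_i\le0}m_i(D_+.\Theta.E_i)\le0,
\]
because $D_+$ restricts to an effective divisor on each $E_i$ with $d_i\le0$.

Return to $\cY$, and suppose that the $d_i$ are not all equal. Let $d$ be the
largest one. The effective divisor $dF-D$ contains no $E_i$ with $d_i=d$, but
it meets one of them, since $F$ is connected. If the factors of $\Theta$ are
ample, this gives $g(t)<0$ for $t$ just below $d$.
\end{proof}

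Now take two models $(\cX,\cL,h)$ and $(\cX',\cL',h')$, and let $\cY$ be the
normalized graph of $\cX\dashrightarrow\cX'$. It is finite over
$\cX\times_C\cX'$, so $\cL+\cL'$ \textit{is ample on} $\cY$. On $\cY$ we write
$\bL'-\bL=\bar D=(D,\varphi)$. For a fixed place $v$, set
\[
e_j=(\bar D.\bL^{n-j}.\bL'^{\,j})_v\quad(0\le j\le n),\qquad
B_v=\frac1{n+1}\sum_{j=0}^n(e_j-e_n).
\]
Thus $B_v$ is the local form of Aubin's functional $I-J$. At an infinite place
we also write $\cE(\varphi)=\frac1{n+1}\sum_j e_j$ for the Aubin-Mabuchi
energy. We say that $\bar D$ is \textit{constant at $c$} if its part over $c$
is a multiple of $\cY_c$, and \textit{constant at $\sigma$} if $\varphi$ is
constant on $X_\sigma$.

\begin{Lem}\label{monotone}
At every place $e_0\ge e_1\ge\dots\ge e_n$, and hence
\begin{equation}\label{aubin}
0\le\frac{1}{n+1}(e_0-e_n)\le B_v\le\frac n{n+1}(e_0-e_n).
\end{equation}
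If $e_0=e_n$, then $\bar D$ is constant at $v$. If $\bar D$ is constant at all
finite places, then $\cX\dashrightarrow\cX'$ is an isomorphism.
\end{Lem}

\begin{proof}
We have $e_j-e_{j+1}=-(\bar D^2.\bL^{n-1-j}.\bL'^{\,j})_v$. At $c$ this is
non-negative by Lemma \ref{zariski}. At $\sigma$ it equals
\[
\int d\varphi\wedge d^c\varphi\wedge\omega^{n-1-j}\wedge\omega'^{\,j}\ge0,
\]
and here $\varphi$ may be any bounded $\omega$-psh function.

If all these differences vanish, then $(\bar D^2.(\bL+\bL')^{n-1})_v=0$. Since
$\cL+\cL'$ is ample and $\omega+\omega'$ is K\"ahler on $X_\sigma^{\sm}$, it
follows that $\bar D$ is constant at $v$. If this holds at all finite places,
then $\cL$ and $\cL'$ are both ample on $\cY$. The two projections from $\cY$
are then finite and birational onto normal schemes, hence isomorphisms.
\end{proof}

We call two models \textit{equivalent} if $\bar D$ is constant at every place.
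This means that $\cX'=\cX$, that $\cL'-\cL$ comes from $C$, and that $h'/h$ is
locally constant.

\subsection{Modular height, K-energy and Faltings height}

A volume form $\Omega$ on the $X_\sigma^{\sm}$ defines a metric on $n$-forms
$\theta$ by
\begin{equation}\label{norm}
\|\theta\|^2\,\Omega=n!\,2^{-n}\,|\theta\wedge\bar\theta| .
\end{equation}
Its curvature is $-\Ric\Omega$. We call $\Omega$ \textit{adapted} if this
metric extends to an integrable metric on $K_X$, and we then write
$\bar K_\cX^\Omega$ for the metrized canonical bundle.

\begin{Def}[{\cite[Definition 2.4]{Oda18}}]\label{height}
The \textit{modular height} is $h_K=\frac{(n+1)V}{[K:\Q]}\,M$, where
\[
M(\cX,\cL,h)=(\bL^n.\bar K_\cX^\Omega)
+\frac12\sum_\sigma\int_{X_\sigma}\log\frac{\omega^n}{\Omega}\;\omega^n
-\frac{na}{n+1}(\bL^{n+1}).
\]
\end{Def}

By \eqref{local}, this is independent of the adapted form $\Omega$. The first
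two terms together are the intersection of $\bL^n$ with $K_\cX$ metrized by
$\omega^n$, as in \cite{Oda18}. If $X$ is log terminal, then $\Omega$ has finite
mass, so $M$ is always defined in $(-\infty,+\infty]$.

\begin{Prop}\label{difference}
For two models of finite height,
\[
M(\cX',\cL',h')-M(\cX,\cL,h)=\sum_v\epsilon_v\,\mu_v,
\]
where
\begin{align*}
\mu_v&=H_v+\sum_{j=0}^{n-1}(\bar D.\bar K_\cX^\Omega.\bL^{n-1-j}.\bL'^{\,j})_v
-\frac{na}{n+1}\sum_{j=0}^ne_j,\\
H_c&=((K_{\cX'}-K_\cX).\cL'^{\,n})_c,\\
H_\sigma&=\int\log\frac{\omega'^{\,n}}\Omega\;\omega'^{\,n}
-\int\log\frac{\omega^n}\Omega\;\omega^n .
\end{align*}
Suppose that $K_\cX\equiv a\cL$ on $\cX_c$ (if $v=c$), or that
$\Ric\Omega=-a\omega$ (if $v=\sigma$). Then
\begin{equation}\label{key}
\mu_v=H_v+aB_v .
\end{equation}
\end{Prop}

\begin{proof}
Expand $\bL'^{\,k}-\bL^k=\bar D.\sum_{j<k}\bL^{k-1-j}.\bL'^{\,j}$ for $k=n$
and $k=n+1$, and apply \eqref{local}. Under the last hypothesis the middle sum
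in $\mu_v$ is $a(e_0+\dots+e_{n-1})$, which gives \eqref{key}.
\end{proof}

This proves (2) and (3) of Theorem \ref{main}. Indeed, $\mu_\sigma/V$ is the
Chen-Tian expression \cite{Che00,Tia00} for the K-energy of $\omega'$ relative
to $\omega$, which serves as the definition when $X$ is singular. The term
$\mu_c$ depends only on the two models near $c$. For a compactified test
configuration $(\cX',\cL')$ and the trivial one, the same expression is
\[
(\cL'^{\,n}.K_{\cX'/\mathbb{P}^1})-\frac{na}{n+1}(\cL'^{\,n+1}),
\]
which is the formula of \cite{Wan12,Oda13} for the Donaldson-Futaki invariant,
up to a positive factor. The proposition also shows that equivalent models have
the same height.

For an abelian variety $X$, let $\lambda$ be the line bundle on $C$ of
invariant $n$-forms on the N\'eron model, with
$\|\theta\|_{\rm Falt}^2=2^{-n}\int_{X_\sigma}|\theta\wedge\bar\theta|$. The
Faltings height \cite{Fal83} is
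$h_{\rm Falt}(X)=\widehat{\deg}\,\bar\lambda/[K:\Q]$.

\begin{Thm}\label{faltings}
Let $(\cX,\cL,h)$ be a model of a polarized abelian variety, with $\omega$
translation invariant. Suppose that $\cX$ contains the N\'eron model as an open
subset whose complement has codimension at least two. Then
\[
h_K(\cX,\cL,h)=(n+1)V^2\Bigl(h_{\rm Falt}(X)+\frac12\log\frac V{n!}\Bigr).
\]
\end{Thm}

\begin{proof}
Here $a=0$. The bundle $K_\cX$ is the pull-back of $\lambda$ on the N\'eron
model, hence everywhere by normality. Take $\Omega=\omega^n$. An invariant form
$\theta$ has constant norm, and integrating \eqref{norm} gives
$\|\theta\|^2=\frac{n!}V\|\theta\|^2_{\rm Falt}$. By \eqref{local},
$M=V\bigl(\widehat{\deg}\,\bar\lambda+\frac12[K:\Q]\log\frac V{n!}\bigr)$.
\end{proof}

\subsection{Modular height and minimal models}

\subsubsection{Minimization}

As in \cite{EGZ09,BBEGZ}, the metric $h$ is \textit{K\"ahler-Einstein} if
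$\omega^n$ is adapted and $\Ric\omega=-a\omega$. When $-K_\cX$ is ample, we set
\[
\alpha_c=\sup\{t\ge0\mid A(E)\ge t\ord_E\Delta\text{ for all }E,\Delta\}.
\]
Here $E$ runs over the divisors over $\cX_c$, and $\Delta$ over the effective
horizontal $\Q$-Cartier divisors with $\Delta\equiv-K_\cX$ over $C$.

\begin{Thm}[{cf.\ \cite[Theorem 2.14]{Oda18}}]\label{minimum}
Let $X$ be log terminal. Let $(\cX,\cL,h)$ be a model such that $h$ is
K\"ahler-Einstein and every $(\cX,\cX_c)$ is lc. Assume one of the following.
\begin{enumerate}
\item (Calabi-Yau case) $K_\cX\equiv0$ over $C$.
\item (Canonical case) $\cL$ is a positive multiple of $K_\cX$.
\item (Fano case) $\cL$ is a positive multiple of $-K_\cX$, and
$\alpha_c\ge\frac n{n+1}$ for all $c$.
\end{enumerate}
Then every model $(\cX',\cL',h')$ of $(X,L)$ satisfies
\[
h_K(\cX,\cL,h)\le h_K(\cX',\cL',h').
\]
Equality forces the two models to be equivalent in case (1) if all
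$(\cX,\cX_c)$ are plt, in case (2) always, and in case (3) if all
$\alpha_c>\frac n{n+1}$.
\end{Thm}

Case (1) includes abelian schemes with their cubic metrics. We first record a
standard property of plt pairs, with a proof valid in mixed characteristic.

\begin{Lem}\label{irreducible}
If $A(E)>0$ for every exceptional divisor $E$ over $\cX_c$, then $\cX_c$ is
irreducible.
\end{Lem}

\begin{proof}
Otherwise, let $z$ be a generic point of the locus where two components meet.
The punctured spectrum of $\cO_{\cX_c,z}$ is disconnected. By Grothendieck's
theorem \cite[XIII, 2.1]{SGA2}, a principal divisor in an excellent normal
local scheme of dimension at least three has connected punctured spectrum. So
$\dim\cO_{\cX,z}=2$. If this ring is singular, an exceptional curve $E$ of its
minimal resolution has $k_E\le0$ (see \cite[\S2.2]{Kol13}). If it is regular,
blowing up $z$ gives $k_E=1$ and $m_E\ge2$. In both cases $A(E)\le0$, a
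contradiction.
\end{proof}

The analytic input for case (3) is the following.

\begin{Thm}[\cite{Ber15}; \cite{BBEGZ} for singular varieties]\label{berndtsson}
Let $Z$ be a log terminal complex Fano variety.
\begin{enumerate}
\item Let $h$ and $e^{-\varphi}h$ be continuous psh metrics on $-K_Z$. Let
$\omega$ and $\Omega$ be the curvature and the volume form of $h$. There is a
path $(\varphi_t)_{0\le t\le1}$ of bounded $\omega$-psh functions from $0$ to
$\varphi$ (the weak geodesic), convex and uniformly Lipschitz in $t$, along
which $\cE(\varphi_t)$ is affine and $-\log\int e^{-\varphi_t}\Omega$ is convex.
\item Any two K\"ahler-Einstein forms in $c_1(Z)$ differ by an element of
$\Aut^0(Z)$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{minimum}]
We may assume that the second model has finite height. Rescaling $L$ multiplies
all $\mu_v$ by one positive constant, so in case (3) we take $\cL=-K_\cX$ and
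$a=-1$. Choose $\Omega=\omega^n$. Then $\mu_v=H_v+aB_v$ at every place by
\eqref{key}. We show that each $\mu_v$ is non-negative.

\smallskip
\noindent\textit{Step 1: cases (1) and (2).}
By Jensen's inequality,
$H_\sigma=\int\log(\omega'^{\,n}/\omega^n)\,\omega'^{\,n}\ge0$. For a component
$E$ of $\cY_c$, the degree $(\cL'^{\,n}.E)$ is positive if $E$ comes from a
component of $\cX'_c$, and zero otherwise. In the former case
$\ord_E(K_{\cX'}-K_\cX)=k_E$. Hence
\begin{equation}\label{entropy}
H_c=\sum_Ek_E\,(\cL'^{\,n}.E)\ge\sum_EA(E)\,(\cL'^{\,n}.E)\ge0 .
\end{equation}
Since $B_v\ge0$, this proves the inequality when $a\ge0$.

\smallskip
\noindent\textit{Step 2: case (3) at a finite place.}
We use prime avoidance: a high power of an ample line bundle has a section that
vanishes on a given closed set and is non-zero at finitely many given points
outside it.

The center of an exceptional $E$ over $\cX_c$ contains no generic point of a
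fiber. Choose a section of a multiple of $\cL$ that vanishes on this center,
but on no component of $\cX_c$ or of the finitely many reducible fibers. The
vertical part of its divisor is a combination of other whole fibers. So the
horizontal part gives an admissible $\Delta$ with $\ord_E\Delta>0$, and
$A(E)>0$. By Lemma \ref{irreducible}, all fibers of $\cX$ are irreducible.

Let $E_0\subset\cY_c$ be the strict transform of $\cX_c$. Twisting $\cL'$ by a
multiple of the fiber, we may assume that $\ord_{E_0}D=0$, so $e_0=0$. Choose
$s\in H^0(\cX',k\cL')$ whose pull-back vanishes on no component $E$ of $\cY_c$.
As a rational section of $k\cL$, it has order $-k\ord_ED$ along $E$, and in
particular order zero along $E_0$. Its divisor on $\cX$ is therefore $k\Delta$
plus a combination of other fibers, where $\Delta\equiv-K_\cX$ is effective and
horizontal. Thus
\[
A(E)\ge\alpha_c\ord_E\Delta=-\alpha_c\ord_ED .
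\]
Now \eqref{entropy} gives $H_c\ge-\alpha_ce_n=\alpha_c(e_0-e_n)$. By
\eqref{aubin},
\begin{equation}\label{fano}
\mu_c=H_c-B_c\ge\Bigl(\alpha_c-\frac n{n+1}\Bigr)(e_0-e_n)\ge0 .
\end{equation}

\smallskip
\noindent\textit{Step 3: case (3) at an infinite place.}
This is the comparison with the Ding functional from \cite{Berm13,BBEGZ}.
Put $\nu=\omega^n/V$. As $h$ is K\"ahler-Einstein, $\nu$ is proportional to the
volume form of $h$. Take $\varphi_t$ from Theorem \ref{berndtsson} and set
$\Lambda(t)=-\log\int e^{-\varphi_t}d\nu$. By Lemma \ref{monotone},
\[
t\,\cE(\varphi)=\cE(\varphi_t)\le\int\varphi_t\,\omega^n .
\]
Divide by $t$ and let $t\to0$. Since $\Lambda$ is convex and $\Lambda(0)=0$, we
get $\cE(\varphi)\le V\Lambda'(0)\le V\Lambda(1)$. Jensen's inequality for the
probability measures $\omega'^{\,n}/V$ and $e^{\Lambda(1)-\varphi}\nu$ now gives
\[
H_\sigma\ge V\Lambda(1)-e_n\ge\cE(\varphi)-e_n=B_\sigma .
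\]
So $\mu_\sigma\ge0$. If $\mu_\sigma=0$, the two measures agree, which says that
$h'$ is K\"ahler-Einstein.

\smallskip
\noindent\textit{Step 4: equality.}
Suppose that the heights are equal, so that all $\mu_v$ vanish. By
Lemma \ref{monotone}, it suffices to show that $e_0=e_n$ at every place.

In case (1) we have $H_v=0$. At $\sigma$ this gives $\omega'^{\,n}=\omega^n$,
so $e_0=e_n$. At $c$, \eqref{entropy} shows that no component of $\cX'_c$ is
exceptional over $\cX$. By Lemma \ref{irreducible}, $\cX_c$ and $\cX'_c$ have
the same single component $E_0$. After a twist making $\ord_{E_0}D=0$, we get
$e_0=0=e_n$.

In case (2) we have $B_v=0$, and \eqref{aubin} applies.

In case (3), \eqref{fano} settles the finite places. At the infinite places, by
Step 3 and Theorem \ref{berndtsson}(2), it remains to see that the linear
algebraic group $G=\Aut^0(X)$ is trivial. Changing the identification of the
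generic fiber of $\cX$ by $g\in G(K)$ gives a model of the same height. By what
we just proved at the finite places, $g$ extends to an automorphism of $\cX$.
So $G(K)$ preserves the lattice $H^0(\cX,-kK_\cX)$, and is therefore discrete
in $G(K\otimes_\Q\R)$. But $G$ is unirational over $K$
\cite[Theorem 18.2]{Bor91}. By discreteness, a dominant map
$\mathbb{A}_K^N\dashrightarrow G$ is constant on the $K$-points of a small ball
in $(K\otimes_\Q\R)^N$. These points are Zariski dense, so $G$ is trivial.
\end{proof}

\subsubsection{Decrease along the flows}

Assume that $K_X\equiv aL$, and fix a model $(\cX,\cL,h)$ of finite height.
The bundle $R=K_\cX-a\cL$ is numerically trivial on $X$. Give it a flat metric,
and define $\Omega$ by $\bar K^\Omega_\cX=a\bL+\bar R$. Then
$\Ric\Omega=-a\omega$.

The \textit{normalized MMP with scaling} moves the polarization along
\[
\bL_t=\bL+t\bar R=(1-at)\bL+t\bar K_\cX^\Omega\qquad(t\ge0,\ at<1).
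\]
It consists of times $0=t_0<t_1<\cdots$ and maps
$\cX=\cX_0\dashrightarrow\cX_1\dashrightarrow\cdots$ such that the strict
transform of $\cL_t$ is ample on $\cX_i$ for $t_i<t<t_{i+1}$. The step at time
$t_i$ is a divisorial contraction onto, or a flip over, a scheme
$\mathcal{Z}_i$ from which $\cL_{t_i}$ is pulled back. As in \cite{Oda18}, we
assume that such a sequence is given. It changes neither $X$ nor $\omega$.

The \textit{normalized K\"ahler-Ricci flow}
$\partial_t\omega_t=-\Ric\omega_t-a\omega_t$ moves the metric along
$e^{-\varphi_t}h$, where
\[
\partial_t\varphi_t=\log\frac{\omega_t^n}\Omega-a\varphi_t,\qquad
\omega_t=\omega+dd^c\varphi_t,\qquad\varphi_0=0 .
\]
Solutions are meant in the sense of Song-Tian, and exist when $X$ is log
terminal (\cite[Theorem A.1]{ST17}, \cite{BG13}). That is, $\varphi$ is
continuous on $[0,\infty)\times X_\sigma^{\sm}$ and smooth for $t>0$. Moreover,
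for each $T>1$, $\varphi$ is bounded for $t\le T$ and $\partial_t\varphi$ is
bounded for $1/T\le t\le T$.

\begin{Thm}[{cf.\ \cite[Theorem 2.20]{Oda18}}]\label{decrease}
The modular height is non-increasing along the MMP with scaling, along the
K\"ahler-Ricci flow, and along any combination of the two. Along the MMP it
decreases strictly unless $R$ comes from $C$. Along the flow it decreases
strictly unless the metric is K\"ahler-Einstein.
\end{Thm}

\begin{proof}
By Proposition \ref{difference}, the effect of a change of metric does not
depend on the model. So we may treat the two motions separately.

\smallskip
\noindent\textit{The MMP.}
We follow the calculation of \cite{LX14,Oda18}. Since
$\bar K_\cX^\Omega=a\bL_t+(1-at)\bar R$, on each $\cX_i$ we have
\[
M(t)=\text{const}+(1-at)(\bL_t^n.\bar R)+\frac a{n+1}(\bL_t^{n+1}).
\]
Hence $M'(t)=n(1-at)(\bL_t^{n-1}.\bar R^2)$. If $R$ is vertical,
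Lemma \ref{zariski} shows that this is negative at rational $t$, unless $R$
comes from $C$. (For non-vertical $R$, see Remark \ref{nontorsion}.) At time
$t_i$, the two canonical divisors differ by divisors exceptional over
$\mathcal{Z}_i$, and $\cL_{t_i}^n$ has degree zero on these. So $M$ is
continuous at $t_i$.

\smallskip
\noindent\textit{The K\"ahler-Ricci flow.}
Fix $\sigma$. We index the flow by the time $s=(e^{at}-1)/a$, or $s=t$ if
$a=0$. Then $1+as>0$, and $\psi_s=(1+as)\varphi_s$ satisfies
\[
\partial_s\psi_s=f_s:=\log(\omega_s^n/\Omega).
\]
By \eqref{key}, the function that we must show to decrease is
\[
m(s)=\int f_s\,\omega_s^n+ab_s,\qquad\text{where }
b_s=\cE(\varphi_s)-\int\varphi_s\,\omega_s^n .
\]
Integration by parts gives the usual cocycle formula
\begin{equation}\label{cocycle}
\cE(\varphi_u)-\cE(\varphi_s)
=\frac1{n+1}\sum_{j=0}^n\int(\varphi_u-\varphi_s)\,\omega_s^{n-j}\wedge\omega_u^j .
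\end{equation}
As $u\to s$, the potentials converge locally uniformly on $X_\sigma^{\sm}$, so
the measures in \eqref{cocycle} converge weakly there to $\omega_s^n$. All of
them, and the limit, have mass $V$, so no mass escapes to the singular locus.
By the bounds on $\varphi$ and its time derivative, $\cE(\varphi_s)$ is thus
continuous for $s\ge0$, with derivative $\int\partial_s\varphi_s\,\omega_s^n$
for $s>0$. Consequently
\[
P(s):=(1+as)\,\cE(\varphi_s)\quad\text{satisfies}\quad P'(s)=m(s)\quad(s>0).
\]

For $0\le s<u$, we claim that
\begin{equation}\label{tangent}
P(u)\le(1+au)\,b_s+\int\psi_u\,\omega_s^n\le P(s)+(u-s)\,m(s).
\end{equation}
The first inequality is Lemma \ref{monotone}: the largest integral in
\eqref{cocycle} is the one with $j=0$. For the second, note that the middle
expression equals $P(s)$ at $u=s$. Its derivative in $u$ is
$ab_s+\int f_u\,\omega_s^n$, which is at most $m(s)$ by Jensen's inequality.

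Fix $u$ and put $q(s)=(P(u)-P(s))/(u-s)$. By \eqref{tangent} we have $q\le m$,
so $q'=(q-m)/(u-s)\le0$. Therefore
\[
m(s)\ge q(s)\ge\lim_{w\uparrow u}q(w)=m(u).
\]
If $m(s)=m(u)$, then $m$ is constant on $[s,u]$, and \eqref{tangent} is an
equality with any $w\in(s,u]$ in place of $u$. By Lemma \ref{monotone},
$\varphi_w-\varphi_s$ is constant. So the flow is stationary on $[s,u]$, and the
metric is K\"ahler-Einstein.
\end{proof}

\begin{Rem}\label{nontorsion}
The program of \cite[Conjecture 2.19]{Oda18} ends by contracting $R$, so there
$R$ is vertical. One may also allow $R|_X$ to be numerically trivial but not
torsion. The proof above then stands with Lemma \ref{zariski} replaced by the
arithmetic Hodge index theorem \cite{Mor96}, \cite[Theorem 1.3]{YZ17}, which
gives $(\bL_t^{n-1}.\bar R^2)<0$ for such $R$. For curves, this case amounts to
the positivity of the N\'eron-Tate height.
\end{Rem}

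\section{Further remarks on the statements}\label{remarks}

We list the points at which our statements differ from those printed in
\cite{Oda18}.

\begin{Rem}[Normalizations]
Our constants are computed from Definition \ref{height}, which is that of
\cite{Oda18}. They differ by positive factors from those in
\cite[Proposition 2.8, Theorem 2.11]{Oda18}. For instance,
Theorem \ref{faltings} has $V^2$ in place of $V$. The sign of $a\omega_t$ in our
flow is the one that preserves the K\"ahler class when $K_X\equiv aL$.
\end{Rem}

\begin{Rem}[Strictness]
Equivalent models have equal heights, and a stationary flow has constant
height. The strict inequalities of \cite[Theorems 2.14, 2.20]{Oda18} must
exclude these cases. Theorems \ref{minimum} and \ref{decrease} exclude nothing
else.
\end{Rem}

\begin{Rem}[Singularities along the flow]
In \cite{Oda18} the scheme may be log canonical, but the metrics along the flow
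must be continuous. This already forces $X$ to be log terminal. Indeed,
Jensen's inequality in time gives
$e^{\psi_u/u}\,\Omega\le\frac1u\int_0^u\omega_s^n\,ds$, so $\Omega$ has finite
mass.
\end{Rem}

\begin{Rem}[The Fano case]
The threshold in \cite[Theorem 2.14(3)]{Oda18} is written with all effective
$\Delta\equiv-K_\cX$. Some restriction is needed, since adding $\cX_c$ to
$\Delta$ makes it zero. We test only horizontal $\Delta$, which is the weakest
natural form of the hypothesis. The existence of the K\"ahler-Einstein metric
is assumed, as in \cite[Theorem 1.1(5)]{Oda18}.

The wording of \cite[Theorem 2.14(3)]{Oda18}, unlike that of the main theorem,
also admits an $\cX'$ whose generic fiber becomes isomorphic to $X$ only over a
finite extension $K'$. Our inequality covers this if the hypotheses on $\cX$
hold over $\cO_{K'}$. Normalizing the base change of $\cX'$ subtracts an
effective vertical conductor from its canonical divisor, so it cannot raise the
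height. The result need not be $\Q$-Gorenstein, but \eqref{entropy} uses
$K_{\cX'}$ only as a Weil divisor. We make no claim about such twisted forms
when the hypotheses are known only over $K$. The proof in \cite{Oda18} starts
from a birational map $\cX\dashrightarrow\cX'$ and does not treat them either.
\end{Rem}

\end{document}
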